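# A mean value proof of the weighted $L^p$ functional calculus on manifolds with ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet proved that functions of the semiclassical Laplacian on a manifold with ends have a pseudodifferential expansion whose remainders are bounded on weighted $L^p$ spaces, $1<p<\infty$, even when the volume grows exponentially. His proof uses Beals' commutator criterion and the Calderón–Zygmund theorem. We replace that argument by a mean value inequality, proved with difference quotients, followed by a geometric series. The new proof gives the whole theorem and also covers $p=1$ and $p=\infty$.

## 1. Setting and results

### 1.1. Setting

The hypotheses are those of [B]. Let $(\mathcal M,g)$ be a Riemannian manifold without boundary, of dimension $n=d+1\ge2$. A smooth function $r:\mathcal M\to\mathbb R$ tends to $+\infty$ at infinity. The complement of a compact set is identified with $(r_*,\infty)\times S$, where $S$ is a compact manifold and $r$ is the first coordinate.

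Fix a finite atlas consisting of *end charts* $x=(r,\theta)$, with $\theta$ a chart of $S$, and relatively compact *interior charts*. Bounds in an end chart are understood to be uniform in $r$ and locally uniform in $\theta$. Bounds in an interior chart are locally uniform. A function is *regular* if it and all its derivatives are bounded in this sense.

In the end charts, we assume that the matrix $G$ of $g$ in the coframe $(dr,\,d\theta/w(r))$ is regular and uniformly positive definite. Here $w:\mathbb R\to(0,\infty)$ is smooth and satisfies
$$w\lesssim1,\qquad |w^{(k)}|\lesssim w\quad(k\ge1).$$
The model cases $w=1/r$, $1$, $e^{-r}$ (for large $r$) give conical, cylindrical and hyperbolic ends. Fix $L\ge1$ with $|w'|\le Lw$.

In an end chart put $J=\operatorname{diag}(J_1,\dots,J_n)=\operatorname{diag}(1,w,\dots,w)$. In an interior chart put $J=I$ and let $G$ be the matrix of $g$. Set $X_j=J_j\partial_{x_j}$. The class $\mathrm{Diff}^m$ consists of the operators that in every chart have the form $\sum_{|\alpha|\le m}b_\alpha X^\alpha$ with regular $b_\alpha$. It is preserved by conjugation with powers of $w$.

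Let $dg$ be the Riemannian measure, and put
$$P_0=-\Delta_g,\qquad P=w^{-d/2}P_0\,w^{d/2},\qquad d\mu=w^d\,dg .$$
In [B], $P$ is called $-\widetilde\Delta_g$ and $d\mu$ is called $\widetilde{dg}$. In every chart $d\mu\approx dx$, and each $H\in\{P_0,P\}$ has the form
$$H=-\sum G^{jk}X_jX_k+\sum b_jX_j+b_0\tag{1}$$
with regular coefficients. Put $p_2(x,\xi)=\sum G^{jk}\xi_j\xi_k$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, so that
$$\|w^{d/2}u\|_{L^p(dg)}=\|w^{d/2-d/p}u\|_p.\tag{2}$$

Let $(\chi_\iota)$ be a partition of unity subordinate to the atlas. In an interior chart, $\chi_\iota$ has compact support. In an end chart, it is the product of a compactly supported function of $\theta$ and a function of $r$ that vanishes near $r_*$ and equals $1$ for large $r$. Put
$$\gamma_\iota(x,x')=\chi_\iota(x')\,\zeta(x-x'),$$
where $\zeta\in C_0^\infty(\mathbb R^n)$ equals $1$ near $0$ and has sufficiently small support.

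In a chart, $a\in S^m$ means $|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\langle\xi\rangle^{m-|\beta|}$. For $0<h\le1$, let $\mathrm{Op}(a,\gamma)$ be the operator whose kernel with respect to $dx'$ is
$$\gamma(x,x')\,(2\pi)^{-n}\int e^{i(x-x')\cdot\xi}\,a\big(x,hJ(x)\xi\big)\,d\xi .\tag{3}$$
Bouclet's quantization is $\mathrm{op}^\iota(a)=\mathrm{Op}(a,\gamma_\iota)$, viewed as an operator on $\mathcal M$. Note that $\mathrm{op}^\iota(1)=\chi_\iota$.

A measurable function $W=W(r)>0$ is *temperate* if $W(r')\le CW(r)\langle r-r'\rangle^{C}$ for some $C$. Finally, $\varphi\in S^{-\sigma}(\mathbb R)$ means that all the seminorms
$$[\varphi]_K=\max_{k\le K}\ \sup_\lambda\ \langle\lambda\rangle^{\sigma+k}|\varphi^{(k)}(\lambda)|$$
are finite.

### 1.2. The theorem

**Theorem 1.** Let $H\in\{P_0,P\}$, $\sigma>0$ and $\varphi\in S^{-\sigma}(\mathbb R)$. In each chart there are symbols
$$a_0^\iota=\varphi(p_2),\qquad a_j^\iota=\sum_{k\le2j}e_{jk}^\iota\,\varphi^{(k)}(p_2),\tag{4}$$
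where $e^\iota_{jk}\in S^{2k-j}$ is polynomial in $\xi$, vanishes if $2k<j$, and is independent of $\varphi$ and $h$, with the following properties. For $N\ge0$, define the remainder by
$$\varphi(h^2H)=\sum_\iota\sum_{j\le N}h^j\,\mathrm{op}^\iota(a^\iota_j)+h^{N+1}\mathcal R_N(H).$$
Let $\mathcal R_N$ denote either $\mathcal R_N(P)$ or $w^{-d/2}\mathcal R_N(P_0)w^{d/2}$.

**(a)** For every $N\ge0$, every temperate $W$ and every $1\le p\le\infty$,
$$\|W^{-1}\mathcal R_NW\|_{p\to p}\le C[\varphi]_K .$$

**(b)** If $A\in\mathrm{Diff}^m$, $B\in\mathrm{Diff}^{m'}$, $2\le p\le\infty$ and $N+1+2\sigma>m+m'+n/2$, then
$$\|w^{d/2-d/p}\,h^{m+m'}A\mathcal R_NB\|_{2\to p}\le C[\varphi]_K\,h^{-n(1/2-1/p)}.$$

The constants $C$ and $K$ are independent of $h\in(0,1]$, $p$ and $\varphi$.

A bound on $\|W^{-1}TW\|_{p\to p}$ means that $\|W^{-1}Tu\|_p\le C\|W^{-1}u\|_p$ for all $u\in L^2$. The operators in (b) are initially defined on $C_0^\infty$. By (2), part (b) for $P_0$ is the estimate
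$$\|h^{m+m'}A\mathcal R_N(P_0)B\|_{L^2(dg)\to L^p(dg)}\lesssim h^{-n(1/2-1/p)}.$$

For $z\notin\mathbb R$ we write $\kappa=\langle z\rangle/|\operatorname{Im}z|$ throughout.

**Corollary 2.** Let $W$ be temperate and $1\le p\le\infty$.

1. The operator $W^{-1}\varphi(h^2P)W$ is bounded on $L^p(\mu)$, uniformly in $h$. Equivalently, $W^{-1}w^{d/p-d/2}\varphi(-h^2\Delta_g)w^{d/2-d/p}W$ is uniformly bounded on $L^p(dg)$.
2. If $w$ is temperate, then $W^{-1}\mathcal R_N(P_0)W$ and $W^{-1}\varphi(-h^2\Delta_g)W$ are uniformly bounded on $L^p(dg)$.
3. For some $\nu$ and all $z\notin\mathbb R$, we have $\|W^{-1}(P-z)^{-1}W\|_{p\to p}\lesssim\langle z\rangle^{-1}\kappa^\nu$.

### 1.3. Previous results and what is new

Under exponential volume growth, boundedness on unweighted $L^p(dg)$ generally requires holomorphic multipliers; see Clerc–Stein [CS] and Taylor [T1]. Bouclet showed that weights remove this restriction. He proved (a) for $\mathcal R_N(P)$ and $1<p<\infty$, and (b) for $N>n-2\sigma+m+m'$. These are Theorems 1.7 and 1.5 of [B], in the arXiv numbering.

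To my knowledge, his is the only previous proof in this generality. Fukushima's later parametrix construction [F] gives $L^2$ estimates. Endpoint results are known in special geometries. Hebisch [H1] and Cowling–Giulini–Hulanicki–Mauceri [CGHM] obtained a non-holomorphic $L^1$ calculus for a distinguished Laplacian on Iwasawa $AN$ groups. For conformally compact metrics there is a weighted Hölder theory; see Lee [Le].

Bouclet computes the iterated commutators of the resolvent with coordinates and derivatives, for every pair of charts. He then applies Beals' theorem to identify the resolvent as a pseudodifferential operator in an anisotropic class, and concludes with the Calderón–Zygmund theorem.

**The new contribution is Section 2, which replaces that argument.** It estimates the resolvent at one point, using one chart and $L^2$ estimates. The endpoints $p=1,\infty$ and the uniformity in $p$ follow with no extra work. The theorems of Beals, Calderón–Zygmund and Calderón–Vaillancourt are not used. Bouclet's intermediate description of the symbol of the resolvent is neither needed nor recovered.

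Sections 3 and 4 follow the classical parametrix and Helffer–Sjöstrand scheme, as [B] does. Allowing a variable cutoff in (3) shortens this part, because all the composition rules become exact. No result of [B] is assumed.

Section 2 uses the exponential weights of Combes–Thomas [CT] and Nirenberg's difference quotients. Two algebraic facts that it exploits also underlie [B]: commuting with $\partial_\theta$ preserves $\mathrm{Diff}^m$, and commuting with an angular function gains a factor $w$. Passing from weighted $L^2$ bounds to $L^1$ bounds under exponential growth is in the spirit of Hebisch [H2].

### 1.4. Standard facts used

Besides Schur's test, Sobolev's embedding and Riesz–Thorin interpolation, we use three facts.

**(F1)** The Laplacian of a complete manifold is essentially self-adjoint on $C_0^\infty$ [C]. Our manifold is complete, since $r$ is proper and has bounded gradient. Hence $P$ is self-adjoint on the domain $\{u\in L^2(\mu):Pu\in L^2(\mu)\}$.

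**(F2)** For a second-order elliptic operator $\mathcal L$ with smooth coefficients, and Euclidean balls $\mathbb B'\Subset\mathbb B$,
$$\|u\|_{H^{2k}(\mathbb B')}\le C\sum_{j\le k}\|\mathcal L^ju\|_{L^2(\mathbb B)}.$$
The constant depends on $\mathcal L$ only through its ellipticity constant and bounds on finitely many derivatives of its coefficients. This is the usual interior estimate [T2, Chapter 5], iterated.

**(F3)** (Helffer–Sjöstrand formula; see [D, Chapter 2].) For $\varphi\in S^{-\sigma}(\mathbb R)$ and $K\ge1$, there is an extension $\tilde\varphi$ to $\mathbb C$ such that, for every self-adjoint $T$,
$$\varphi(T)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\varphi(z)\,(T-z)^{-1}\,d^2z,
\qquad
|\bar\partial\tilde\varphi(z)|\le C_K[\varphi]_{K+1}\langle z\rangle^{-\sigma-1}\kappa^{-K}.$$

## 2. A pointwise estimate for the resolvent

Suppose we want to bound $v=(P-z)^{-1}f$ at a point $x_0$, where $f$ is bounded and lives at angular distance about $\delta$ from $x_0$. Passing from the $L^\infty$ norm of $f$ to a radially weighted $L^2$ norm gives a factor $\delta^{d/2}$. Sobolev's inequality on a unit ball then costs $w(x_0)^{-d/2}$, which is too much. We show that $v$ is smooth in $\theta$ at the larger scale $\delta$, so that the cost is only $\delta^{-d/2}$.

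### 2.1. Elliptic estimates

Let $\mathbb B_x$ be the Riemannian ball about $x$ of a fixed, sufficiently small radius.

**Lemma 3.** Let $A\in\mathrm{Diff}^m$. Then
$$\|Au\|_2\lesssim\sum_{j\le k}\|P^ju\|_2\qquad\text{if }2k\ge m,\tag{5}$$
$$w(x)^{d/2}|Au(x)|\lesssim\sum_{j\le k}\|P^ju\|_{L^2(\mathbb B_x,\mu)}\qquad\text{if }2k>m+n/2.\tag{6}$$

*Proof.* Near a point $(r_0,\theta_0)$ with $r_0\ge r_*+1$, use the coordinates $(r-r_0,(\theta-\theta_0)/w(r_0))$ on a ball of fixed radius. Uniformly in the point, $g$ is comparable to the Euclidean metric and $\mu$ is comparable to $w(r_0)^d$ times Lebesgue measure. Also $P$ is uniformly elliptic, and the coefficients of $P$ and $A$ are bounded with all their derivatives. On the remaining compact set, ordinary charts have the same properties.

Now (F2) and Sobolev's embedding give (6). When $2k\ge m$, (F2) also bounds the $L^2(\mu)$ norm of $Au$ on a ball about $x$ of smaller fixed radius by the right side of (6). Square this bound and integrate with respect to $dg(x)$. Both balls have Riemannian volume $\approx1$, so (5) follows. ∎

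Put $|u|_k=\sum_\iota\sum_{|\alpha|\le k}|\chi_\iota X^\alpha u|$. In any one chart this is comparable to $\sum_{|\alpha|\le k}|X^\alpha u|$.

Fix $x_0\in\mathcal M$ and $z\notin\operatorname{spec}P$. All constants in this section are independent of $x_0$ and $z$. Write
$$r_0=r(x_0),\qquad w_0=w(r_0),\qquad R(z)=(P-z)^{-1},$$
$$\Lambda=\langle z\rangle\big(1+\operatorname{dist}(z,\operatorname{spec}P)^{-1}\big),\qquad \epsilon=c_0/\Lambda,\qquad\psi=e^{-\epsilon\langle r-r_0\rangle}.$$
If $c_0\in(0,1]$ is small enough, then for $t=2,3$,
$$\big\|\psi^t|u|_2\big\|_2\lesssim\Lambda\,\|\psi^t(P-z)u\|_2\qquad\text{whenever the left side is finite.}\tag{7}$$

Indeed, the case $t=0$ follows from (5) and the spectral theorem. Apply that case to $\psi^tu$. The first and second $X$-derivatives of $\psi^t$ are $O(\epsilon\psi^t)$. We obtain (7) with an additional term $C\Lambda\epsilon\,\|\psi^t|u|_1\|_2$ on the right, and this term is absorbed when $c_0$ is small.

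### 2.2. The mean value inequality

Fix $\delta_0\in(0,1]$ so small that:

- $w>\delta_0$ outside $(r_*+1,\infty)\times S$;
- every point of $S$ has a chart in which the coordinate ball of radius $\delta_0$ about it lies in a fixed compact subset of that chart.

We define sets $\Omega_\delta$ for $\delta\ge2w_0$. If $\delta>\delta_0$, put $\Omega_\delta=\mathcal M$. If $2w_0\le\delta\le\delta_0$, then $x_0=(r_0,\theta_0)$ lies in the end. Using a chart as above, put
$$\Omega_\delta=\{\rho<\delta\},\qquad \rho^2=w(r)^2+|\theta-\theta_0|^2.$$
For $w=e^{-r}$, this is a Euclidean half-ball in the upper half-space model. In both cases, since $d\mu\approx dr\,d\theta$ in the end,
$$\|\psi\|_{L^2(\Omega_\delta)}\lesssim\Lambda^{1/2}\delta^{d/2}.\tag{8}$$

**Lemma 4.** Let $2w_0\le\delta\le\delta_0$, and let $f\in L^2$ vanish on $\Omega_\delta$. Then $v=R(z)f$ satisfies, uniformly in $\delta$,
$$|v(x_0)|\lesssim\Lambda^{n+1}\,(w_0/\delta)^{\epsilon/L}\,\delta^{-d/2}\,\|\psi^2f\|_2 .$$

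*Proof.* On $\Omega_\delta$, the function $v$ is smooth and $(P-z)v=0$. Put $\omega=w/\delta$ and $Y_j=\delta\partial_{\theta_j}$. The $Y_j$ commute with all the $X_i$, and
$$\omega Y_j=X_{j+1}.$$
For $0<s<1$, define
$$I_k(s)=\sum_{|\beta|\le k}\big\|\psi^3|Y^\beta v|_2\big\|_{L^2(\Omega_{s\delta})}.$$

Given $s<s'<1$, let $\chi=\chi_0(\rho^2/\delta^2)$, where $\chi_0\in C_0^\infty((-s'^2,s'^2))$ equals $1$ on $[0,s^2]$. By the choice of $\delta_0$, the function $\chi$ extends by zero to a smooth function on $\mathcal M$. The first and second $X$-derivatives of $\rho^2$ are $O(w\rho)$. Hence those of $\chi$ are $O(\omega)$, and
$$|[P,\chi]u|\lesssim\omega\,|u|_1\,\mathbf 1_{\operatorname{supp}\chi}.\tag{9}$$

*Step 1: the bound for $I_0$.* On $\Omega_\delta$ we have $\omega\le1$, and therefore
$$\omega\psi\le\omega^{\epsilon/L}\psi\le(w_0/\delta)^{\epsilon/L}e^{\epsilon|r-r_0|}\psi\le(w_0/\delta)^{\epsilon/L}.$$
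By (5), $|v|_2\in L^2$. Since $(P-z)\chi v=[P,\chi]v$, applying (7) first to $\chi v$ and then to $v$ gives
$$I_0(s)\lesssim\Lambda(w_0/\delta)^{\epsilon/L}\big\|\psi^2|v|_1\big\|_2\lesssim\Lambda^2(w_0/\delta)^{\epsilon/L}\|\psi^2f\|_2.\tag{10}$$

*Step 2: one more angular derivative.* We claim that
$$I_k(s)\lesssim\Lambda\,I_{k-1}(s')\qquad(k\ge1).\tag{11}$$
Assume that the right side is finite. Let $u=Y^\beta v$ with $|\beta|=k-1$. On $\Omega_\delta$, put
$$F=(P-z)u=[P,Y^\beta]v.$$
Write $P=\sum_{|\alpha|\le2}b_\alpha X^\alpha$. All $Y$-derivatives of the $b_\alpha$ are bounded, because $\delta\le1$. In each term of $F$, at least one $Y$ falls on a coefficient. Together with $\omega Y_j=X_{j+1}$, this gives
$$\omega|Y_ju|_1+|u|_2+|Y_jF|\lesssim\sum_{|\beta'|\le k-1}|Y^{\beta'}v|_2 .\tag{12}$$

We cannot yet apply (7) to $\chi Y_ju$, since its norm is not known to be finite. So let $U_\tau$ be translation by $\tau\delta$ in $\theta_j$, and put
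$$D=\frac{U_\tau-1}{\tau}=\int_0^1U_{t\tau}Y_j\,dt .$$
These translations commute with the $X_i$ and preserve $\psi$, $\omega$ and $dr\,d\theta$. For small $\tau$, they keep $\operatorname{supp}\chi$ inside $\Omega_{s'\delta}$. Thus (7) applies to $\chi Du$. The product rule for $D$ gives
$$(P-z)(\chi Du)=[P,\chi]Du-\chi\sum_\alpha(Db_\alpha)\,U_\tau X^\alpha u+\chi DF .$$

Multiply by $\psi^3$ and take $L^2$ norms. By (9) and the integral formula for $D$, the three terms on the right are bounded by the weighted norms over $\Omega_{s'\delta}$ of the three terms on the left of (12). Hence
$$\big\|\psi^3|\chi Du|_2\big\|_2\lesssim\Lambda\, I_{k-1}(s')$$
uniformly in $\tau$. Letting $\tau\to0$ and using Fatou's lemma proves (11).

*Step 3: the value at $x_0$.* Since $w_0\le\delta/2$, for a small fixed $c>0$ the box
$$\Pi=\{|r-r_0|<c,\ \ |\theta_j-\theta_{0,j}|<c\delta\ \text{ for all }j\}$$
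lies in $\Omega_{3\delta/4}$, and $\psi\approx1$ on it. The one-dimensional Sobolev inequality in each variable gives
$$|v(x_0)|\lesssim\delta^{-d/2}\sum_{l\le1}\ \sum_{\beta\in\{0,1\}^d}\|\partial_r^lY^\beta v\|_{L^2(\Pi)}\lesssim\delta^{-d/2}I_d(3/4).$$
Apply (11) $d$ times, with fixed radii increasing from $3/4$ to $7/8$, and then apply (10). Since $d+2=n+1$, the lemma follows. ∎

### 2.3. Summing over scales

**Proposition 5.** For $f\in L^2$,
$$|R(z)f(x_0)|\lesssim\Lambda^{n+3}\sum_{l<n}\|\psi P^lf\|_\infty .$$

*Proof.* Assume that the right side is finite. Write
$$f=f_*+\sum_\delta f_\delta,\qquad f_*=f\,\mathbf 1_{\Omega_{2w_0}},\qquad f_\delta=f\,\mathbf 1_{\Omega_{2\delta}\setminus\Omega_\delta}.$$
The sum runs over $\delta=2^jw_0\le\delta_0$ with $j\ge1$, and it may be empty.

By (8), $\|\psi^2f_\delta\|_2\lesssim\Lambda^{1/2}\delta^{d/2}\|\psi f\|_\infty$. Lemma 4 therefore gives
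$$\sum_\delta|R(z)f_\delta(x_0)|\lesssim\Lambda^{n+3/2}\|\psi f\|_\infty\sum_{j\ge1}2^{-j\epsilon/L}\lesssim\Lambda^{n+5/2}\|\psi f\|_\infty .$$

It remains to treat $v=R(z)f_*$. The ball $\mathbb B=\mathbb B_{x_0}$ lies in $\Omega_{2w_0}$ because its radius is small. Moreover $\mu(\mathbb B)\approx w_0^d$, and $\psi\approx1$ on $\mathbb B$. By (7) and (8),
$$\|v\|_{L^2(\mathbb B)}\lesssim\Lambda^{3/2}w_0^{d/2}\|\psi f\|_\infty .$$
On $\mathbb B$ we have $P^jv=z^jv+\sum_{l<j}z^{j-1-l}P^lf$. So (6), with $A=1$ and $k=n$, gives
$$|v(x_0)|\lesssim\Lambda^{n+3/2}\sum_{l<n}\|\psi P^lf\|_\infty .\qquad∎$$

## 3. The local parametrix

We work in one chart. A *cutoff* is a smooth function $\gamma(x,x')$, bounded with all its derivatives, whose support lies in $\operatorname{supp}\gamma_\iota$. On this support $|r-r'|\lesssim1$. Hence $W(r)\approx W(r')$ and $J(x)\approx J(x')$ there, and multiplication by any power of $w(r')/w(r)$ preserves cutoffs.

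Put $Z_j=X_j+\sum_k(X_j\log J_k)\,\xi_k\partial_{\xi_k}$. This operator preserves each $S^m$ and preserves polynomials in $\xi$. Differentiating (3), or integrating by parts, gives three exact identities, in which $X_j'$ acts in $x'$:
$$hX_j\,\mathrm{Op}(a,\gamma)=\mathrm{Op}\big((i\xi_j+hZ_j)a,\gamma\big)+h\,\mathrm{Op}(a,X_j\gamma),\tag{13}$$
$$\mathrm{Op}(a,\gamma)\,hX_j=\mathrm{Op}\Big(i\xi_ja,\ \frac{J_j(x')}{J_j(x)}\gamma\Big)-h\,\mathrm{Op}(a,X_j'\gamma),\tag{14}$$
$$\mathrm{Op}\big(a,(x_j-x_j')\gamma\big)=ih\,\mathrm{Op}(J_j\partial_{\xi_j}a,\gamma).\tag{15}$$

**Lemma 6.** Let $a\in S^{-s}$, let $\gamma$ be a cutoff, and let $T=h^{m+m'}A\,\mathrm{Op}(a,\gamma)B$ with $A\in\mathrm{Diff}^m$ and $B\in\mathrm{Diff}^{m'}$. For temperate $W$ and $1\le p\le\infty$,
$$\|W^{-1}TW\|_{p\to p}\lesssim1\qquad\text{if }s>m+m',$$
$$\|w^{d/2}T\|_{2\to\infty}\lesssim h^{-n/2}\qquad\text{if }s>m+m'+n/2.$$
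The constants depend linearly on finitely many seminorms of $a$.

*Proof.* The coefficients of $A$ and $B$ can be absorbed into the cutoff. So (13) and (14) reduce the lemma to the case $A=B=1$, $m=m'=0$.

Split $a$ smoothly into pieces supported where $\langle\xi\rangle\approx2^l$, $l\ge0$. Put $\Gamma=2^{-l}hJ(x)$. After rescaling $\xi$ and integrating by parts, the kernel of the $l$-th piece is bounded by
$$C\,2^{-ls}(\det\Gamma)^{-1}\langle\Gamma^{-1}(x-x')\rangle^{-n-1}\,\mathbf 1_{\operatorname{supp}\gamma}.$$
Its integral in $x'$ is $O(2^{-ls})$. So is its integral in $x$, because $J(x)$ may be replaced by $J(x')$. Since $W(r)\approx W(r')$, Schur's test and summation in $l$ give the first bound.

By Plancherel's theorem, the $L^2(dx')$ norm of (3) is at most $C\det(hJ(x))^{-1/2}\|a(x,\cdot)\|_{L^2}$. Since $\det J\approx w^d$, this gives the second bound. ∎

**Lemma 7.** Let $H\in\{P_0,P\}$. There are polynomials $e^\iota_{jk}$ as in Theorem 1 with the following property. For $z\notin\mathbb R$, let $q_j^\iota$ be the symbol (4) associated with $\varphi(\lambda)=(\lambda-z)^{-1}$. For $M\ge1$, put $Q_M=\sum_\iota\sum_{j<M}h^j\mathrm{op}^\iota(q_j^\iota)$. Then
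$$(h^2H-z)^{-1}=Q_M-h^M(h^2H-z)^{-1}E_M.\tag{16}$$
Here $E_M$ is a finite sum of operators $\mathrm{Op}(b,\gamma)$. The cutoffs do not depend on $h$ or $z$, and each $S^{-M/2}$ seminorm of each $b$ is at most $C\kappa^C\langle z\rangle^{-M/4}$, uniformly in $h$.

*Proof.* Say that a family of symbols has *degree* $m$ if, for all $\alpha,\beta$, there is a constant $C$ such that
$$|\partial_x^\alpha\partial_\xi^\beta b|\le C\kappa^C\big(\langle\xi\rangle+|z|^{1/2}\big)^{m-|\beta|}.$$
Degrees add under multiplication and are preserved by the $Z_j$. The symbol $(p_2-z)^{-1}$ has degree $-2$, because $\langle\xi\rangle^2+|z|\lesssim\kappa|p_2-z|$. A symbol of degree $-M$ satisfies the bounds required of $b$.

In $h^2H$, written as in (1), replace each $hX_j$ by $i\xi_j+hZ_j$. The result has the form $p_2+hH_1+h^2H_2$. Here $H_l$ is a differential operator of order at most $l$ in the $Z_j$, whose coefficients are regular in $x$ and polynomial of degree at most $2-l$ in $\xi$. Define
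$$q_{-1}=0,\qquad q_0=(p_2-z)^{-1},\qquad q_j=-q_0\,(H_1q_{j-1}+H_2q_{j-2}).$$
By induction,
$$q_j=\sum_{k\le2j}(-1)^kk!\,e_{jk}\,(p_2-z)^{-1-k},$$
with polynomials $e_{jk}\in S^{2k-j}$ independent of $z$. Thus $q_j$ has the form (4) and has degree $-2-j$. The recursion gives
$$(p_2-z+hH_1+h^2H_2)\sum_{j<M}h^jq_j=1+h^M\big(H_1q_{M-1}+H_2q_{M-2}+hH_2q_{M-1}\big),$$
and the last bracket has degree $-M$.

When we apply $h^2H-z$ to $Q_M$ using (13), the only other terms are those in which an $x$-derivative falls on $\gamma_\iota$. They have the form $\mathrm{Op}(b,\gamma)$, where $b$ has degree at most $0$ and $\gamma$ vanishes for small $|x-x'|$. Write
$$\gamma=\sum_j(x_j-x_j')\cdot\frac{(x_j-x_j')\,\gamma}{|x-x'|^2}$$
and apply (15). This gains a factor $h$, lowers the degree by one, and leaves cutoffs of the same kind. Repeat this $M$ times.

Since $\sum_\iota\mathrm{op}^\iota(1)=1$, we obtain $(h^2H-z)Q_M=1+h^ME_M$. The operator $Q_M$ preserves $C_0^\infty$, so (16) holds there. It extends to $L^2$ by Lemma 6. ∎

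## 4. Proof of the theorem

**Proposition 8.** For every temperate $W$ there is $\nu_0$ such that, for all $z\notin\operatorname{spec}P$ and $1\le p\le\infty$,
$$\|W^{-1}R(z)W\|_{p\to p}\lesssim\Lambda^{\nu_0}.$$

*Proof.* Temperateness gives $\psi W\lesssim\Lambda^CW(r_0)$. So Proposition 5 implies
$$\|W^{-1}R(z)f\|_\infty\lesssim\Lambda^{C}\sum_{l<n}\|W^{-1}P^lf\|_\infty.\tag{17}$$

Take $H=P$, $h=1$, $z=i$ and $M=4n$ in (16), so that $R(i)=Q_M-R(i)E_M$. By Lemma 6, the operators $Q_M$ and $P^lE_M$, $l<n$, are bounded for the norm $\|W^{-1}\cdot\|_\infty$. By (17), so is $R(i)$.

For general $z$, the resolvent identity gives
$$R(z)=\sum_{j=1}^n(z-i)^{j-1}R(i)^j+(z-i)^nR(z)R(i)^n .$$
For $l<n$, the operator $P^lR(i)^n$ is a polynomial in $R(i)$. So (17) bounds the last term, and the case $p=\infty$ follows.

The case $p=1$ follows by duality, since $R(z)^*=R(\bar z)$ and $1/W$ is temperate. Interpolation gives the remaining $p$. ∎

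**Proof of Theorem 1.** By Hölder's inequality,
$$\|w^{d/2-d/p}u\|_p\le\|u\|_2^{2/p}\,\|w^{d/2}u\|_\infty^{1-2/p}.$$
It therefore suffices to bound $\mathcal R_N$ in each of the three norms
$$\|W^{-1}TW\|_{p\to p},\qquad h^{m+m'}\|ATB\|_{2\to2},\qquad h^{m+m'+n/2}\|w^{d/2}ATB\|_{2\to\infty},$$
the last two under the hypothesis of (b). Let $\|T\|_*$ denote any one of them.

Let $M>N$, and insert (16) into (F3), with $K$ large depending on $M$. Applying (F3) to a real number $\lambda$ and differentiating in $\lambda$ shows that
$$\frac1\pi\int\bar\partial\tilde\varphi\;q_j^\iota\,d^2z=a_j^\iota\qquad(j<M).$$
This integral converges absolutely and uniformly in $(x,\xi)$, since $|q_j^\iota|\lesssim\kappa^C\langle z\rangle^{-1}$. It thus commutes with quantization on test functions. Hence
$$\mathcal R_N(H)=\sum_\iota\sum_{N<j<M}h^{j-N-1}\mathrm{op}^\iota(a_j^\iota)-\frac{h^{M-N-1}}\pi\int\bar\partial\tilde\varphi\,(h^2H-z)^{-1}E_M\,d^2z.\tag{18}$$

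If $H=P_0$, conjugating (18) by $w^{d/2}$ replaces the resolvent by that of $P$ and otherwise changes only the cutoffs. So one argument covers both choices of $\mathcal R_N$.

By (4), $a_j^\iota\in S^{-2\sigma-j}$, with seminorms controlled linearly by those of $\varphi$. Lemma 6, with $s=2\sigma+N+1$, bounds the finite sum in (18) in the norm $\|\cdot\|_*$.

For the integral, we claim that for all large $M$,
$$\|(h^2P-z)^{-1}E_M\|_*\le C_M\,h^{-\nu}\langle z\rangle^{\nu-M/4}\kappa^{C_M},\tag{19}$$
where **$\nu$ does not depend on $M$**.

For the first norm, write $(h^2P-z)^{-1}=h^{-2}R(z/h^2)$. At the point $z/h^2$ we have $\Lambda\le2h^{-2}\langle z\rangle\kappa$. Proposition 8 bounds the resolvent, and Lemmas 6 and 7 bound $E_M$. This gives (19).

For the other two norms, fix $k$ with $2k>m+n/2$. By Lemma 3, both are at most
$$C\sum_{j\le k}\|(h^2P-z)^{-1}P^jE_MB\|_{2\to2}\le C_M\,h^{-2k-m'}\langle z\rangle^{-M/4}\kappa^{C_M}.$$
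Here we used the spectral theorem and Lemmas 6 and 7, with $M/2>2k+m'$. This proves (19).

Finally, choose $M$ large with $M\ge N+1+\nu$ and $M\ge4\nu+4$, and then choose $K\ge C_M$. By (F3) and (19), the last term of (18) has norm at most
$$C[\varphi]_{K+1}\int_{\mathbb C}\langle z\rangle^{-\sigma-2}\,d^2z\lesssim[\varphi]_{K+1}.\qquad∎$$

**Proof of Corollary 2.** Part 1 follows from Theorem 1(a) with $N=0$, Lemma 6 and (2). For part 2, use (2) and apply Theorem 1(a) and part 1 with the temperate weight $Ww^{d/p-d/2}$.

For part 3, take $h=\langle z\rangle^{-1/2}$ and $\varphi(\lambda)=(\lambda-h^2z)^{-1}$. Then $R(z)=h^2\varphi(h^2P)$. Since $|\lambda-h^2z|\gtrsim\langle\lambda\rangle/\kappa$, we have $[\varphi]_K\lesssim\kappa^{K+1}$ in $S^{-1}(\mathbb R)$. The bound in part 1 is linear in $[\varphi]_K$, so the claim follows. ∎
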